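\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Short proofs of boundary-weighted Fourier inequalities]
{Short Proofs of the Boundary-Weighted Fourier Inequalities for Polyhedra and Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bampouras and Perfekt determined the valid boundary-weighted Fourier inequalities
for the Paley--Wiener spaces of a polyhedron and, in the range $p\geq2$, of a ball.
We give short proofs of both characterizations. For a polyhedron, we add up the
inequalities for finitely many circumscribed orthants, each of which is a classical
one-variable inequality applied $n$ times. For the ball, we evaluate the Poisson
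kernel at a complex height and truncate the function. All the necessary conditions
come from one family of test functions. The proofs use no interpolation of Hardy or
Paley--Wiener spaces, no analytic families of operators, and no Bessel functions.
We also shorten the proof that every convex set without lines is admissible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\geq2$, be a non-empty open convex set containing no
affine line. With $\hat f(x)=\int f(y)e^{-2\pi i x\cdot y}\,dy$ and $m$ denoting
Lebesgue measure, its Paley--Wiener spaces and its boundary weight are
\[
\PW^q(\Omega)=\{f\in L^q(\R^n):\supp\hat f\subset\overline\Omega\},
\qquad
\omega_\Omega(x)=m(\Omega\cap(2x-\Omega)).
\]
Given $1\leq p,q<\infty$ and $d\in\R$, Bampouras and Perfekt \cite{BP} ask when
\begin{equation}\label{eq:main}
\int_\Omega\frac{|\hat f(x)|^p}{\omega_\Omega(x)^d}\,dx\leq C\|f\|_{L^q}^p,
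\qquad f\in\PW^q(\Omega).
\end{equation}
Following them, we call this the $(p,q,d)$ inequality. The triples $(1,1,1)$ and
$(2,1,1)$ correspond to the inequalities of Hardy and Helson \cite{Helson}. Write
$q'$ for the exponent conjugate to $q$, and put
\[
d_c=d_c(p,q)=1+\frac pq-p=1-\frac p{q'}.
\]
This note gives new proofs of Theorems 1.1--1.3 of \cite{BP}, which we now state.
The first lists obstructions that are present for every $\Omega$.

\begin{theo}\label{thm:nec}
Assume that \eqref{eq:main} holds. Then $q\leq2$, $p\leq q'$, and $d\leq d_c$, with
$d<d_c$ if $p<q$. If $\Omega$ is unbounded, then $d=d_c$ and $p\geq q$.
\end{theo}

The second says that a polyhedron, that is, a finite intersection of open
half-spaces, has no further obstructions. Our argument covers $q=2$ at the same time.

\begin{theo}\label{thm:poly}
Let $P$ be a polyhedron containing no affine line, and let $1\leq q\leq2$,
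$1\leq p<\infty$.
\begin{enumerate}
\item If $P$ is bounded, the $(p,q,d)$ inequality holds for $P$ precisely when either
$q\leq p\leq q'$ and $d\leq d_c$, or $p<q$ and $d<d_c$.
\item If $P$ is unbounded, it holds precisely when $q\leq p\leq q'$ and $d=d_c$.
\end{enumerate}
\end{theo}

The proof in \cite{BP} starts from Hardy's inequality for polytopes, the subject of
the earlier paper \cite{B1}. It then identifies the complex interpolation spaces
between $\PW^1(P)$ and $\PW^2(P)$, by means of a triangulation of $P$, Fourier
projections, and the interpolation theorem for product Hardy spaces. The case $p<q$
also calls on a theorem of Sch\"utt. We avoid all of this by enlarging $P$ instead of
cutting it up. Any $n$ facets with independent normals bound an affine orthant
$O\supset P$, and $\PW^q(P)\subset\PW^q(O)$. Since $1/\omega_P$ is dominated by the
sum of the weights $1/\omega_O$, the inequalities for the orthants can simply be
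added. The comparison of weights is due to Bampouras \cite[Lemma~4.3]{B2}, who used it
for Schatten class Hankel operators, and we include its short proof. What we add is
its application to \eqref{eq:main}.

For the ball, the result is the following.

\begin{theo}\label{thm:ball}
Let $B$ be an open ball and $1\leq q\leq2\leq p<\infty$. The $(p,q,d)$ inequality
holds for $B$ precisely when $p\leq q'$ and $d\leq d_c$.
\end{theo}

In \cite{BP} this is obtained from an analytic family of distributions built on
$(1-|x|^2+i0)^{-z}$, estimates for Hankel functions of complex order, and Stein's
interpolation theorem. For $q=1$, a short proof valid for every $\Omega$ was later
found by Bampouras \cite[Theorem~1.1]{B2}. It uses a unimodular symbol, which for the
unit ball is $e^{2\pi i|y|}$, and it does not treat $q>1$. We damp this symbol, so
that its Fourier transform becomes a bounded function, namely a Poisson kernel. The
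gain is a version of Helson's inequality for \emph{all} $F\in L^1$, with an error term
measuring $\hat F$ outside $B$ (Lemma~\ref{lem:stable}). It can be applied to
truncations of $f$, although they do not have Fourier support in $B$, and the range
$1<q<2$ follows by one integration.

Finally, \cite{BP} derives the necessary conditions with the help of the following
geometric result, Theorem~1.9 there. We do not need it, but the two lemmas that we use
in its place prove it in a few lines. The definition is recalled in
Section~\ref{sec:adm}.

\begin{theo}\label{thm:adm}
The set $\Omega$ is $a$-admissible for every $a>1$.
\end{theo}

\subsection{Organization}
Section~\ref{sec:geo} contains the convex geometry and the proof of
Theorem~\ref{thm:adm}. In Section~\ref{sec:gen} we prove Theorem~\ref{thm:nec} and
reduce sufficiency to one value of $p$. Polyhedra are treated in
Section~\ref{sec:poly} and the ball in Section~\ref{sec:ball}. Apart from basic
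Fourier analysis and convexity, we quote only the one-variable inequality
\eqref{eq:HL} and the formula \eqref{eq:poisson} for the Poisson kernel. The other
results of \cite{BP}, such as those on Kakeya sets, restriction, and Hankel
operators, are not revisited.

\section{Macbeath regions and admissibility}\label{sec:geo}

\subsection{Macbeath regions}
We abbreviate $\omega=\omega_\Omega$. For $x\in\Omega$, let
\[
K_x=\{v\in\R^n:x+v\in\Omega,\ x-v\in\Omega\},
\]
so that $x+K_x$ is the Macbeath region at $x$ \cite{Macbeath} and $\omega(x)=m(K_x)$.
The set $K_x$ is open, convex, and symmetric. It contains no line, and is therefore
bounded. By convexity of $\Omega$,
\begin{equation}\label{eq:conv}
(1-t)K_x+tK_y\subset K_{(1-t)x+ty},\qquad x,y\in\Omega,\ 0\leq t\leq1.
\end{equation}
The next two lemmas are standard; compare \cite{ELR,AM} for the first.

\begin{lm}\label{lem:mac}
\textup{(i)} If $y\in x+\frac12K_x$, then $\frac12K_x\subset K_y\subset\frac32K_x$.

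\textup{(ii)} We have $\inf\omega=0$. If $\Omega$ is unbounded, then
$\sup\omega=\infty$.
\end{lm}

\begin{proof}
(i) Write $y=x+v/2$ with $v\in K_x$, and apply \eqref{eq:conv} to
$y=\frac12x+\frac12(x+v)$ and to $x=\frac23y+\frac13(x-v)$.

(ii) Take $b\in\partial\Omega$ and $y\in\Omega$, and let $x_t=(1-t)b+ty$ for
$0<t\leq\frac12$. Then $x_{1/2}$ is a convex combination of $x_t$ and $y$ in which
$x_t$ has weight at least $\frac12$, so $K_{x_t}\subset2K_{x_{1/2}}$. A supporting
hyperplane at $b$ confines $K_{x_t}$ to a slab of width $O(t)$. Hence
$\omega(x_t)\to0$ as $t\to0$. If $\Omega$ is unbounded, there is $e\neq0$ with
$\Omega+te\subset\Omega$ for all $t>0$. Then $K_{y+te}\supset K_y+[-t,t]e$, so
$\omega(y+te)\to\infty$.
\end{proof}

\begin{lm}[Auerbach]\label{lem:auer}
A compact set $S$ that spans $\R^n$ contains a basis $u_1,\dots,u_n$ in which all
coordinates of all points of $S$ lie in $[-1,1]$.
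\end{lm}

\begin{proof}
Maximize $|\det(u_1,\dots,u_n)|$ over $S^n$ and use Cramer's rule.
\end{proof}

Choose such a basis for $S=\overline{K_x}$, and let
$Q_x=\{\sum c_iu_i:|c_i|<1/n\}$. Then $Q_x\subset K_x\subset nQ_x$. By
Lemma~\ref{lem:mac}, the parallelepiped $A_x=x+\frac12Q_x\subset\Omega$ satisfies
\begin{equation}\label{eq:box}
(2n)^{-n}\leq\frac{m(A_x)}{\omega(x)}\leq1,
\qquad
\Bigl(\frac12\Bigr)^n\leq\frac{\omega(y)}{\omega(x)}\leq\Bigl(\frac32\Bigr)^n
\quad(y\in A_x).
\end{equation}

\subsection{Admissibility}\label{sec:adm}
This subsection is not used later. As in \cite[Section~2]{BP}, $\Omega$ is
$a$-admissible if there is a countable family of open parallelepipeds
$A\subset\Omega$, with levels $j(A)\in\mathbb Z$, having these properties with uniform
constants:
\begin{enumerate}
\item $\omega\approx a^{j(A)}$ on $A$;
\item $m(A)\approx a^{j(A)}$;
\item the members still cover $\Omega$ when shrunk about their centres by a fixed
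factor less than $1$;
\item if $A'$ meets $A$, then $A'$ lies in a fixed concentric dilate of $A$;
\item for any members $A$ and $A'$, boundedly many members meet $\frac12(A+A')$.
\end{enumerate}
Like \cite{BP}, we use a maximal packing by shrunken Macbeath regions, but a single
packing serves for all levels.

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Suppose that $x+sK_x$ meets $y+sK_y$, where $0<s\leq\frac12$.
Lemma~\ref{lem:mac}(i), applied at a common point, gives
\begin{equation}\label{eq:engulf}
\tfrac13K_x\subset K_y\subset3K_x,
\qquad
y+sK_y\subset x+sK_x+2sK_y\subset x+7sK_x.
\end{equation}
Let $\eta=1/(28n)$, and let $X\subset\Omega$ be maximal such that the open sets
$x+\eta K_x$, $x\in X$, are disjoint. Then $X$ is countable. We take the family
$\{A_x\}_{x\in X}$, with levels $\lfloor\log_a\omega(x)\rfloor$.

Properties (1) and (2) follow from \eqref{eq:box}. By maximality and
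\eqref{eq:engulf}, each $y\in\Omega$ lies in $x+7\eta K_x\subset x+\frac14Q_x$ for
some $x\in X$, which is (3). If $A_y$ meets $A_x$, then
$A_y\subset x+\frac72K_x\subset x+\frac{7n}2Q_x$, which is (4). For (5), note that
$\frac12(A_x+A_{x'})\subset z+\frac12K_z$ with $z=\frac12(x+x')$, by \eqref{eq:conv}.
As $y\in X$ runs over the points for which $A_y$ meets this set, the disjoint sets
$y+\eta K_y$ lie in $z+\frac72K_z$ and have measure at least $(\eta/3)^n\omega(z)$.
There are thus at most $(11/\eta)^n$ of them.
\end{proof}

\section{Fourier inequalities for general sets}\label{sec:gen}

We will use the following invariance. If $L$ is an affine bijection with Jacobian
$J>0$ and $\hat g=\hat f\circ L$, then
\begin{equation}\label{eq:affine}
\|f\|_{L^q}=J^{1/q'}\|g\|_{L^q},\qquad \omega_{L\Omega}\circ L=J\omega_\Omega.
\end{equation}
Hence \eqref{eq:main} holds for $L\Omega$ if and only if it holds for $\Omega$.

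\subsection{Necessary conditions}
As in \cite{BP}, we test on sums of bump functions. Moving the summands far apart
takes the place of Khintchine's inequality, and yields all the conditions at once.

\begin{lm}\label{lem:test}
Assume \eqref{eq:main}. If $R_1,\dots,R_N$ are disjoint open parallelepipeds with
$R_k\subset A_{x_k}$, then
\[
\sum_{k=1}^N m(R_k)^{d_c}\,\omega(x_k)^{-d}\lesssim N^{p/q},
\]
with a constant independent of $N$, $R_k$, and $x_k$.
\end{lm}

\begin{proof}
Fix $\phi\neq0$ with $\hat\phi\in C_c^\infty((0,1)^n)$. Let $T_k$ be an affine map of
$R_k$ onto $(0,1)^n$, and let $\hat\phi_k=m(R_k)^{-1/q'}\hat\phi\circ T_k$. Then
\[
\|\phi_k\|_{L^q}=\|\phi\|_{L^q},\qquad
\|\hat\phi_k\|_{L^p}^p=m(R_k)^{d_c}\|\hat\phi\|_{L^p}^p.
\]
Apply \eqref{eq:main} to $f=\sum_k\phi_k(\,\cdot-y_k)$. The $\hat\phi_k$ have disjoint
supports, so the left side does not depend on the $y_k$, and by \eqref{eq:box} it is
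comparable to the sum in the statement. As the mutual distances of the $y_k$ tend to
infinity, $\|f\|_{L^q}^q\to N\|\phi\|_{L^q}^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Fix $x$ and slice $A_x$ into $N$ congruent parallelepipeds. Lemma~\ref{lem:test},
applied to one slice, gives $N^{-d_c}\lesssim1$, so that $p\leq q'$. Applied to all
the slices, it gives $N^{p/q'}=N^{1-d_c}\lesssim N^{p/q}$, so that $q\leq2$.

Applied to $A_x$ itself, the lemma gives $\omega(x)^{d_c-d}\lesssim1$ uniformly in
$x\in\Omega$. By Lemma~\ref{lem:mac}(ii), $d\leq d_c$, and $d=d_c$ if $\Omega$ is
unbounded.

It remains to see that $d=d_c$ forces $p\geq q$. Choose points with
$\omega(x_{k+1})<3^{-n}\omega(x_k)$. By \eqref{eq:box}, the sets $A_{x_k}$ are
disjoint, and the lemma gives $N\lesssim N^{p/q}$ for every $N$.
\end{proof}

\subsection{Changing the exponent $p$}
The next lemma collects the applications of H\"older's inequality made in
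\cite[Sections~4 and~5]{BP}.

\begin{lm}\label{lem:holder}
Let $1\leq q\leq2$ and $1\leq r\leq q'$, $r<\infty$, and assume the $(r,q,d_c(r,q))$
inequality for $\Omega$. Then the $(p,q,d)$ inequality holds in each of these cases:
\begin{enumerate}
\item $r\leq p\leq q'$ and $d=d_c(p,q)$;
\item $r\leq p\leq q'$, $d\leq d_c(p,q)$, and $\Omega$ is bounded;
\item $p<r$, $d<d_c(p,q)$, and $\omega^{\varepsilon-1}\in L^1(\Omega)$ for every
$\varepsilon>0$.
\end{enumerate}
\end{lm}

\begin{proof}
With $d\mu=dx/\omega$ and $h=\omega^{1/q'}|\hat f|$, the left side of \eqref{eq:main}
equals $\int_\Omega h^p\omega^{d_c-d}\,d\mu$. The hypothesis says that
$\|h\|_{L^r(\mu)}\lesssim\|f\|_{L^q}$, and the Hausdorff--Young inequality says that
$\|h\|_{L^{q'}(\mu)}\leq\|f\|_{L^q}$. H\"older's inequality gives the same bound in
$L^p(\mu)$ for $r\leq p\leq q'$. This proves (1), and also (2), since
$\omega\leq m(\Omega)$. In case (3), with $\varepsilon=(d_c-d)r/(r-p)$,
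\[
\int_\Omega h^p\omega^{d_c-d}\,d\mu\leq\|h\|_{L^r(\mu)}^p
\Bigl(\int_\Omega\omega^{\varepsilon-1}\,dx\Bigr)^{1-p/r}.\qedhere
\]
\end{proof}

\section{Orthants and polyhedra}\label{sec:poly}

\subsection{The orthant}
Let $\R_+=(0,\infty)$ and $1\leq q\leq2$. The classical Hardy--Littlewood inequality
states that, for functions of one variable,
\begin{equation}\label{eq:HL}
\int_0^\infty|\hat g(x)|^qx^{q-2}\,dx\leq C_q\int_\R|g(y)|^q\,dy,
\qquad \hat g\in C_c^\infty(\R_+);
\end{equation}
see \cite{HL,HT,Titchmarsh}. We recall why it holds. For $q=1$, factor $g=g_1g_2$ in
the Hardy space with $\|g_1\|_{L^2}\|g_2\|_{L^2}=\|g\|_{L^1}$, and apply Hilbert's
inequality to $|\hat g_1|$ and $|\hat g_2|$. For $q>1$, apply the Marcinkiewicz
theorem to $g\mapsto x\hat g(x)$, which maps $L^1(\R)$ to weak $L^1(\R_+,x^{-2}dx)$
and $L^2(\R)$ to $L^2(\R_+,x^{-2}dx)$.

The product version is also known, see \cite{DNTW}, and needs only Fubini's theorem.

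\begin{lm}\label{lem:orthant}
For $1\leq q\leq2$, the $(q,q,2-q)$ inequality holds for every image of $\R_+^n$ under
an affine bijection.
\end{lm}

\begin{proof}
By \eqref{eq:affine} it is enough to treat $\R_+^n$, whose weight is
$2^nx_1\cdots x_n$. Suppose first that $\hat f\in C_c^\infty(\R_+^n)$. Let $f_k$ be
the Fourier transform of $f$ in the first $k$ variables, so that $f_0=f$ and
$f_n=\hat f$. With the other variables frozen, \eqref{eq:HL} gives
\[
\int_0^\infty|f_k|^qx_k^{q-2}\,dx_k\leq C_q\int_\R|f_{k-1}|^q\,dy_k.
\]
Multiply by $(x_1\cdots x_{k-1})^{q-2}$ and integrate in the other variables. Chaining
these $n$ inequalities, we get
\[
\int_{\R_+^n}|\hat f(x)|^q(x_1\cdots x_n)^{q-2}\,dx\leq C_q^n\|f\|_{L^q}^q.
\]

For general $f\in\PW^q(\R_+^n)$, choose $\hat\phi\in C_c^\infty(\R_+^n)$ and
$\hat\psi\in C_c^\infty(\R^n)$ with $\phi(0)=\hat\psi(0)=1$, and let
$\psi_\varepsilon=\varepsilon^{-n}\psi(\,\cdot\,/\varepsilon)$. The functions
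$\phi(\varepsilon\,\cdot\,)(f*\psi_\varepsilon)$ converge to $f$ in $L^q$ as
$\varepsilon\to0$. Their Fourier transforms belong to $C_c^\infty(\R_+^n)$ and
converge to $\hat f$ in $L^{q'}$, so Fatou's lemma applies along a subsequence.
\end{proof}

\subsection{Circumscribed orthants}
Write
\[
P=\{x:\ell_j(x)>0,\ 1\leq j\leq N\},\qquad \ell_j(x)=a_j\cdot x+b_j.
\]
Since $P$ contains no line, the vectors $a_j$ span $\R^n$. Let $\mathcal O$ be the
finite family of sets $O_I=\{x:\ell_i(x)>0,\ i\in I\}$ for which $(a_i)_{i\in I}$ is a
basis. Each $O_I$ is an affine image of $\R_+^n$ and contains $P$. We need one half of
\cite[Lemma~4.3]{B2}, and follow the proof given there.

\begin{lm}\label{lem:weights}
For every $\beta\geq0$,
\[
\omega_P(x)^{-\beta}\leq n^{n\beta}\sum_{O\in\mathcal O}\omega_O(x)^{-\beta},
\qquad x\in P.
\]
\end{lm}

\begin{proof}
Fix $x$ and let $u_j=a_j/\ell_j(x)$. Then $\omega_P(x)$ is the measure of
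\[
K_x=\{v:|u_j\cdot v|<1,\ 1\leq j\leq N\},
\]
while $\omega_{O_I}(x)$ is the measure of $K^I=\{v:|u_i\cdot v|<1,\ i\in I\}$. Choose
$I$ by applying Lemma~\ref{lem:auer} to $\{u_1,\dots,u_N\}$. Then
$|u_j\cdot v|\leq\sum_{i\in I}|u_i\cdot v|$ for all $j$ and $v$. Thus
$\frac1nK^I\subset K_x$, and $\omega_P(x)\geq n^{-n}\omega_{O_I}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Necessity is Theorem~\ref{thm:nec}. A function $f\in\PW^q(P)$ belongs to $\PW^q(O)$
for every $O\in\mathcal O$. By Lemmas~\ref{lem:weights} and~\ref{lem:orthant},
\[
\int_P\frac{|\hat f(x)|^q}{\omega_P(x)^{2-q}}\,dx
\leq n^{n(2-q)}\sum_{O\in\mathcal O}\int_O\frac{|\hat f(x)|^q}{\omega_O(x)^{2-q}}\,dx
\lesssim\|f\|_{L^q}^q.
\]
Since $d_c(q,q)=2-q$, Lemma~\ref{lem:holder} with $r=q$ now gives every asserted case,
once we know that $\omega_P^{\varepsilon-1}\in L^1(P)$ for bounded $P$ and
$\varepsilon>0$. This is clear for $\varepsilon\geq1$. For $\varepsilon<1$, by
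Lemma~\ref{lem:weights} it suffices to integrate each $\omega_{O_I}^{\varepsilon-1}$
over $P$. In the coordinates $s_i=\ell_i(x)$, $i\in I$, this function is a multiple of
$\prod s_i^{\varepsilon-1}$ and $P$ lies in a cube $(0,R)^n$, so the integral is
finite.
\end{proof}

\section{The ball}\label{sec:ball}

By \eqref{eq:affine} we may take $B$ to be the unit ball. Let $\alpha=(n+1)/2$ and
$\rho=\rho(x)=1-|x|^2$. For $x=|x|e_1\in B$ and $v=(v_1,v')$, we have
$K_x=\{v:2|x||v_1|+|v|^2<\rho\}$. This set contains the cylinder
$\{|v_1|<\rho/4,\ |v'|<\sqrt\rho/2\}$ and lies in $\{|v_1|<\rho,\ |v'|<\sqrt\rho\}$.
Hence $\omega_B\approx\rho^\alpha$.

The same exponent $\alpha$ occurs in the Poisson kernel
\cite[Chapter~I, Theorem~1.14]{SW}: for $\kappa>0$,
\begin{equation}\label{eq:poisson}
\int_{\R^n}e^{-2\pi\kappa|y|}e^{-2\pi ix\cdot y}\,dy
=\frac{c_n\kappa}{(\kappa^2+|x|^2)^\alpha},
\qquad c_n=\frac{\Gamma(\alpha)}{\pi^\alpha}.
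\end{equation}
With principal powers, both sides are holomorphic for $\Real\kappa>0$, so
\eqref{eq:poisson} holds in that half-plane. Powers of $|x|^2-\zeta$ with complex
$\zeta$ are a familiar tool, see \cite{KRS}, and testing against a multiplier with
bounded kernel is the idea of \cite[Lemma~3.4]{BP}. We choose $\zeta$ so that the
multiplier is bounded and has positive real part on $B$.

\begin{lm}\label{lem:stable}
For every $F\in L^1(\R^n)$ and $t>0$,
\[
\int_B\frac{|\hat F(x)|^2}{\omega_B(x)+t}\,dx
\lesssim\|F\|_{L^1}^2+\frac1t\int_{\R^n\setminus B}|\hat F(x)|^2\,dx,
\]
with a constant depending only on $n$.
\end{lm}

\begin{proof}
Let $\delta=t^{1/\alpha}$ and $\zeta=1+\delta+i\delta/n$, and consider the integrable
function
\[
M(x)=(\zeta-|x|^2)^{-\alpha}.
\]
Let $\kappa$ be the square root of $-\zeta$ with $\Real\kappa>0$. Since $\zeta-|x|^2$
lies in the upper half-plane, $(\kappa^2+|x|^2)^{-\alpha}=e^{i\pi\alpha}M(x)$. By
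\eqref{eq:poisson}, $M=\hat k$ for
$k(y)=e^{-i\pi\alpha}(c_n\kappa)^{-1}e^{-2\pi\kappa|y|}$. As $|\kappa|\geq1$, we have
$|k|\leq1/c_n$, and therefore
\[
\Bigl|\int_{\R^n}M|\hat F|^2\,dx\Bigr|
=\Bigl|\iint k(z-y)F(y)\overline{F(z)}\,dy\,dz\Bigr|
\leq c_n^{-1}\|F\|_{L^1}^2.
\]
The imaginary part of $\zeta$ gives $|M|\leq n^\alpha/t$ everywhere. For $x\in B$, the
number $\zeta-|x|^2=\rho+\delta+i\delta/n$ has modulus at most $2(\rho+\delta)$ and
argument in $(0,1/n)$. Since $\alpha/n\leq1$, it follows that
\[
\Real M(x)\geq\frac{\cos1}{2^\alpha(\rho+\delta)^\alpha}
\gtrsim\frac1{\omega_B(x)+t},\qquad x\in B.
\]
Now take real parts in
$\int_BM|\hat F|^2=\int_{\R^n}M|\hat F|^2-\int_{\R^n\setminus B}M|\hat F|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Necessity is Theorem~\ref{thm:nec}. By Lemma~\ref{lem:holder} with $r=2$, it suffices
to prove that
\begin{equation}\label{eq:goal}
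\int_B\frac{|\hat f(x)|^2}{\omega_B(x)^s}\,dx\lesssim1,
\qquad s=d_c(2,q)=\frac2q-1,
\end{equation}
for $f\in\PW^q(B)$ with $\|f\|_{L^q}=1$. For $q=2$ this is Plancherel's theorem. For
$q=1$, take $F=f$ in Lemma~\ref{lem:stable} and let $t\to0$.

Let $1<q<2$, so that $0<s<1$. As in the proof of the Marcinkiewicz theorem, split
$f=F_t+G_t$, where $F_t=f$ on $\{|f|^q>t\}$ and $F_t=0$ elsewhere. Then $F_t\in L^1$,
$G_t\in L^2$, and $\hat F_t=-\hat G_t$ almost everywhere outside $B$.
Lemma~\ref{lem:stable} and Plancherel's theorem give
\[
\int_B\frac{|\hat f|^2}{\omega_B+t}\,dx
\leq2\int_B\frac{|\hat F_t|^2}{\omega_B+t}\,dx+\frac2t\|G_t\|_{L^2}^2
\lesssim\|F_t\|_{L^1}^2+\frac1t\|G_t\|_{L^2}^2.
\]
Integrate against $t^{-s}\,dt$ over $(0,\infty)$. By scaling, the left side becomes a
positive constant times the integral in \eqref{eq:goal}. On the right, Chebyshev's
inequality gives $\|F_t\|_{L^1}\leq t^{-1/q'}$. Since $s+1/q'=1/q$ and $2-qs=q$,
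\begin{align*}
\int_0^\infty t^{-s}\|F_t\|_{L^1}^2\,dt
&\leq\int_{\R^n}|f|\int_0^{|f|^q}t^{-1/q}\,dt\,dy=q',\\
\int_0^\infty t^{-s-1}\|G_t\|_{L^2}^2\,dt
&=\int_{\{f\neq0\}}|f|^2\int_{|f|^q}^\infty t^{-s-1}\,dt\,dy=\frac1s.
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

\end{document}
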